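\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}^{n-1}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Nonlocal Neumann problems in nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the regularity of solutions to $(-\Delta)^su=f$ in a nonsmooth set $\Omega$, under the nonlocal Neumann condition of Dipierro, Ros-Oton and Valdinoci.

We prove that, for small $s$, solutions in a Lipschitz domain are classical up to the boundary. In convex domains they are H\"older continuous with exponent $(3-o(1))s$, as in smooth ones. We also find, to leading order, the best H\"older exponent that is valid uniformly in all sets: it equals
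$$4(\sqrt2-1)\,s+O\big(s^2\log(1/s)\big).$$

A restriction on $s$ is necessary for the first result. For every $s\in(0,1)$ and every $\alpha>s$ we construct, in high dimension, a bounded convex domain and a bounded right hand side whose solution is not $C^\alpha$. In particular, the Lipschitz regularity of the classical Neumann problem in convex domains fails for every $s<1$.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper is concerned with the boundary regularity for the problem
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}
(-\Delta)^su&=&f&\textrm{in }\Omega\\
\mathcal N_su&=&0&\textrm{in }\R^n\setminus\overline\Omega,
\end{array}\right.
\qquad
\mathcal N_su(x):=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\end{equation}
which was introduced by Dipierro, Ros-Oton and Valdinoci \cite{DRV}. Its bilinear form is
\[
\E_\Omega(u,v):=\frac{c_{n,s}}2\int_{\R^{2n}\setminus(\mathcal C\Omega)^2}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy .
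\]
Let $H^s_\Omega$ be the Hilbert space of functions on $\R^n$ with $\|u\|^2_{L^2(\Omega)}+\E_\Omega(u,u)<\infty$. A weak solution is a function $u\in H^s_\Omega$ such that $\E_\Omega(u,v)=\int_\Omega fv$ for all $v\in H^s_\Omega$.

This makes sense for any bounded measurable set of positive measure. The Poincar\'e inequality holds, because the kernel is bounded below on $\Omega\times\Omega$. Hence, if $f\in L^2(\Omega)$ has zero average, a solution exists and is unique up to a constant. We always assume this compatibility condition.

In $C^{1,1}$ domains the optimal regularity was found in \cite{DRVW}: solutions are better than $C^{2s}$ if $s\le\frac12$, and better than $C^{s+1/2}$ if $s\ge\frac12$. In Lipschitz domains, which are the setting of \cite{DRV}, it is proved in \cite{AFR} that solutions are $C^{\max\{0,2s-1\}+\alpha}$ for some unspecified $\alpha>0$. We ask how much regularity a rough boundary can actually destroy.

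After a heuristic discussion in Section~\ref{heur}, we show in Section~\ref{two} that for small $s$ the whole question is governed by the difference between two averages of $u$.

In Section~\ref{arb} we use this to find the best exponent that does not depend on the set (Theorems~\ref{thA} and~\ref{thB}):
\medskip

\noindent{\it For small $s$, the estimate
\begin{equation}\label{univ}
[u]_{C^\alpha(\R^n)}\le C\,(\diam\Omega)^{2s-\alpha}\|f\|_{L^\infty(\Omega)}
\end{equation}
holds, with $C$ independent of $\Omega$, when $\alpha=4(\sqrt2-1)s-C_ns^2\log(1/s)$. It fails when $\alpha>4(\sqrt2-1)s+C_ns^3$.}
\medskip

Since $4(\sqrt2-1)=1.65\ldots$, this exponent is below the interior one, which is $2s$. It is well above the exponent $s$ of the Dirichlet problem in a ball.

Section~\ref{lip} deals with Lipschitz domains. Here the relevant quantity is
\[
\vartheta(\Omega):=\limsup_{r\to0}\ \sup_{z\in\partial\Omega}\frac{|\Omega\cap B_r(z)|}{|B_r|}<1,
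\]
which equals $\frac12$ for convex domains and for $C^1$ domains. Theorem~\ref{thL} gives:
\medskip

\noindent{\it Let $\Omega$ be a bounded Lipschitz domain and $1<\lambda<2-\vartheta(\Omega)$. If $s$ is small, then $u\in C^{2s}(\R^n)$ whenever $f$ is bounded, and $u\in C^{2s\lambda}(\R^n)$ whenever $f\in C^{2s(\lambda-1)}(\overline\Omega)$. For convex domains, neither the threshold for $s$ nor the constants depend on $\Omega$.}
\medskip

In Section~\ref{sing} we show that the picture is different when $s$ is not small compared with the dimension (Theorem~\ref{thC}):
\medskip

\noindent{\it Let $0<s<\alpha<1$. For all large $n$ there are a bounded convex domain $\Omega\subset\R^n$ and $f\in L^\infty(\Omega)$ such that $u\notin C^\alpha(\overline\Omega)$.}
\medskip

This is a purely nonlocal effect, since for $s=1$ solutions in convex domains are always Lipschitz \cite{Maz}.

We stress that the positive results are proved only for small $s$, and that we do not determine the exact exponents for a fixed $s$. Earlier work is discussed further in Section~\ref{comp}.

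\section{Heuristic description}\label{heur}

This section is only motivation, and is not used in the proofs.

When $s$ is small, a particle that jumps out of a ball $B_r$ typically lands at a distance much larger than $r$, and forgets where it started. All that matters is whether it started in $\Omega$, in which case it may land anywhere, or outside $\Omega$, in which case it must land in $\Omega$. Call $V(r)$ and $U(r)$ the expected values of $u$ after these two kinds of jump. Inside $B_r$ the solution lies essentially between $U$ and $V$. Its regularity is therefore the rate at which $U-V$ decays as $r\to0$.

In a Lipschitz domain, $u$ is close to $V$ on most of $\Omega\cap B_r$, and close to $U$ on most of $B_r\setminus\Omega$. Each average then attracts the other, and this gives a decay faster than $r^{2s}$. If $\Omega$ is finely dispersed, the short jumps equalize the interior and exterior values, and the attraction is weaker. The worst case turns out to be a set whose density vanishes at a point like $|x|^{2s(2-\sqrt2)}$.

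\section{The two averages}\label{two}

From now on we write
\[
\sigma:=2s,\qquad N:=n+\sigma,\qquad \chi:=\chi_\Omega,\qquad \eta:=1-\chi,\qquad a(x,y):=1-\eta(x)\eta(y).
\]
Note that $a(x,y)\le\chi(x)+\chi(y)$. In Sections~\ref{two}--\ref{lip} we assume $\sigma\le\frac1{20}$ and we set $\eps:=\sigma\log(1/\sigma)$. Unless we say otherwise, $C$ depends only on $n$, and $c_L$, $C_L$ only on $n$ and $L$.

\subsection{A truncated problem}

Let $P(x):=\kappa(1+|x|)^{-N}$, with $\kappa$ chosen so that $\int P=1$. Then $\sigma/C\le\kappa\le C\sigma$. Multiplying $f$ by a constant, we may replace $c_{n,s}$ by $\kappa$ in \eqref{pb}. We set
\[
\varphi(x):=\frac{N\kappa}{\sigma}(1+|x|)^{-N-1},\qquad K_r(x):=\kappa(r+|x|)^{-N},
\]
and $P_r:=r^{-n}P(\cdot/r)=r^\sigma K_r$, $\varphi_r:=r^{-n}\varphi(\cdot/r)$. We use the variable $t$ given by $r=e^{-t/\sigma}$, and in Sections~\ref{two}--\ref{lip} a prime denotes $d/dt$. Then
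\begin{equation}\label{Pdot}
(P_r)'=\varphi_r-P_r ,
\end{equation}
and in particular $\int\varphi=1$.

Let $\diam\Omega=1$ and $\alpha:=\lambda\sigma$. We treat two cases at once:
\begin{itemize}
\item[(A)] $\Omega$ is measurable, $\lambda\in[\frac12,1)$, and $Z:=\R^n$;
\item[(L)] $\Omega$ is open, $\lambda\in[1,2]$, and $Z:=\partial\Omega$.
\end{itemize}
If $\lambda\le1$, we assume $|f|\le1$ and set $f_z:=0$. If $\lambda>1$, we assume $[f]_{C^{\alpha-\sigma}(\overline\Omega)}\le1$ and set $f_z:=f(z)$.

For $\delta\in(0,1)$, let $u=u_\delta$ be the minimizer, with zero average in $\Omega$, of
\[
I_\delta[u]:=\frac14\iint a(x,y)K_\delta(x-y)|u(x)-u(y)|^2\,dx\,dy-\int_\Omega fu .
\]
It exists by the Poincar\'e inequality, as for $\delta=0$. The Euler--Lagrange equation is
\begin{equation}\label{trunc}
\int a(x,y)K_\delta(x-y)\big(u(x)-u(y)\big)\,dy=\chi(x)f(x).
\end{equation}
Thus $u=P_\delta*(\chi u)/P_\delta*\chi$ outside $\Omega$, and $u=P_\delta*u+\delta^\sigma f$ in $\Omega$. Since $\Omega$ is bounded, the first formula shows that $u$ is bounded outside $\Omega$. The second then shows that $u$ is bounded in $\R^n$. We take the representative for which \eqref{trunc} holds everywhere. Notice that $\osc_{\R^n}u=\osc_\Omega u$.

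For a center $z\in Z$ and a radius $r\ge\delta$, we write $\av{v}:=\varphi_r*v(z)$ and
\[
m:=P_r*\chi(z),\qquad \mu:=1-m,\qquad \theta:=\av\chi,\qquad b:=\av{\chi+m\eta}=m+\mu\theta .
\]
So $\max\{m,\theta\}\le b\le m+\theta$. The two averages are
\[
V=V(z,r):=P_r*u(z)+r^\sigma f_z,\qquad U=U(z,r):=\frac{P_r*(\chi u)(z)}{P_r*\chi(z)} .
\]
We use the notation $U(z,r)$ also when $z\notin Z$. By \eqref{Pdot},
\begin{equation}\label{odes}
m'=\theta-m,\qquad V'=\av{u-V},\qquad mU'=\av{\chi(u-U)}.
\end{equation}
Hence $W:=U-V$ satisfies
\begin{equation}\label{W}
mW'+bW=\mu\av{\chi(u-V)}-m\av{\eta(u-U)} .
\end{equation}

The quantity that we want to bound is
\[
H:=\sup\Big\{r^{-\alpha}\big(|u(x)-V(z,r)|+|W(z,r)|\big)\ :\ z\in Z,\ r\ge\delta,\ |x-z|\le r\Big\}.
\]
It is finite because $u$ is bounded. Our goal is to prove $H<1/\sigma$. So, for the rest of this section, we assume
\begin{equation}\label{big}
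\sigma H\ge1 .
\end{equation}

To \emph{rescale at $(z,r)$} means to replace $u$, $f$, $\Omega$, $\delta$ by $r^{-\alpha}u(z+r\,\cdot)$, $r^{\sigma-\alpha}f(z+r\,\cdot)$, $(\Omega-z)/r$, $\delta/r$. The center is then $0$, the radius is $1$, and $\delta\le1$. With
\[
J:=K_\delta-P\ge0,\qquad g:=f-f_z,\qquad Tu:=\chi(u-V)+m\eta(u-U),
\]
equation \eqref{trunc} becomes
\begin{equation}\label{split}
Tu(x)+\int a(x,y)\big[J(x-y)+P(x-y)-P(y)\big]\big(u(x)-u(y)\big)\,dy=\chi(x)g(x).
\end{equation}
If $k$ lies between $U$ and $V$, the definition of $H$ gives
\begin{equation}\label{growth}
|u(x)-k|\le CH(1+|x|)^\alpha .
\end{equation}

We call a radius $r\ge\delta$ \emph{admissible} unless we are in case (A) and $r>1$. At admissible radii, $|g|\le(1+|x|)^\alpha$. At the other radii, $U$ and $V$ are averages of $u$, and the oscillation of the original function is at most $2H$. Thus $|g|\,|u-k|\le2Hr^{\sigma-2\alpha}\le2H$. In all cases,
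\begin{equation}\label{gv}
|g|\,|u-k|\le CH(1+|x|)^{4\sigma}\quad\textrm{in }\Omega.
\end{equation}

\subsection{Estimates at a fixed scale}

In this subsection everything is rescaled. Let $w(x):=(1+|x|)^{4\sigma}\log(2+|x|)$. The identity $\sigma(1+|x|)\varphi=NP$ gives $\sigma\av{\chi(1+|x|)}=Nm$. For $|x|\le\sigma^{-2}$ we have $(1+|x|)^{4\sigma}\le C$, and for $|x|>\sigma^{-2}$ we have $w\le C\sigma(1+|x|)$. It follows that
\begin{equation}\label{moments}
\sigma b\le Cm,\qquad \av{\chi(1+|x|)^{4\sigma}}\le Cb,\qquad \sigma\av{\chi w}\le C\eps b .
\end{equation}

\begin{lem}\label{kern}
Let $p(x,y):=(1+|x|+|y|)^{4\sigma}$. Then
\begin{align}
\int J(x-y)\,|\varphi(x)-\varphi(y)|\,p(x,y)\,dy&\le C\sigma\varphi(x)w(x),\label{k1}\\
\int|P(x-y)-P(y)|\,p(x,y)\,dy&\le C\sigma w(x),\label{k2}\\
\int\varphi(y)\,|P(x-y)-P(x)|\,p(x,y)\,dy&\le C\sigma\varphi(x)w(x).\label{k3}
\end{align}
\end{lem}

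\begin{proof}
We have $J(x)\le C\sigma|x|^{-N}(1+|x|)^{-1}$, $|\nabla P|=\sigma\varphi$ and $|\nabla\varphi|\le C\varphi$.

For \eqref{k1}, in the region $|x-y|\le1$ we use $|\varphi(x)-\varphi(y)|\le C|x-y|\varphi(x)$. In the region $|x-y|>1$ we use $J\le C\sigma\varphi$ and $\int\varphi(x-y)(\varphi(x)+\varphi(y))p\,dy\le C\varphi(x)(1+|x|)^{4\sigma}$. The last bound holds because one of $|y|$, $|x-y|$ is at least $|x|/2$.

For \eqref{k2}, the integral of $P$ over any ball of radius $2|x|+2$ is at most $C\sigma\log(2+|x|)$. If $|y|>2|x|+2$, then $|P(x-y)-P(y)|\le C\sigma|x|\varphi(y)$, and this region contributes at most $C\sigma(1+|x|)^{3\sigma}$.

For \eqref{k3}, if $|y|\le|x|/2$ then $|P(x-y)-P(x)|\le C\sigma|y|\varphi(x)$, and $\int_{B_{|x|}}|y|\varphi\le C\log(2+|x|)$. If $|y|>|x|/2$, we treat the two terms separately. First, $P(x)\int_{|y|>|x|/2}\varphi\,p\,dy\le C\sigma\varphi(x)w(x)$. This also covers $P(x-y)$ when $|y|\ge2|x|$, since then $P(x-y)\le P(x)$. In the remaining annulus we use $\varphi(y)\le C\varphi(x)$ and the logarithmic bound for the integral of $P$.
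\end{proof}

The next lemma says that only $Tu$ matters in \eqref{split}. It is essential that the error is proportional to $b$, however thin $\Omega$ may be.

\begin{lem}\label{energy}
If $k$ lies between $U$ and $V$, then $\av{(u-k)\,Tu}\le C\eps bH^2$.
\end{lem}

\begin{proof}
Let $v:=u-k$. For any $\psi\ge0$,
\[
\big((\psi v)(x)-(\psi v)(y)\big)\big(v(x)-v(y)\big)\ge-|\psi(x)-\psi(y)|\,|v(x)|\,|v(x)-v(y)| .
\]
The same holds with $|v(y)|$ in place of $|v(x)|$. Symmetrizing, and using $a\le\chi(x)+\chi(y)$, we get for integrable $\psi$
\begin{equation}\label{cacc}
\begin{split}
&\iint a(x,y)J(x-y)\,\psi(x)v(x)\big(v(x)-v(y)\big)\\
&\qquad\ge-\iint\chi(x)J(x-y)\,|\psi(x)-\psi(y)|\,|v(x)|\,|v(x)-v(y)| .
\end{split}
\end{equation}
Multiply \eqref{split} by $\varphi v$ and integrate. By \eqref{growth}, \eqref{cacc} and \eqref{k1}, the term with $J$ is at least $-C\sigma H^2\av{\chi w}$. By \eqref{k2} and \eqref{k3}, the term with $P(x-y)-P(y)$ is bounded in modulus by
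\[
CH^2\iint\big(\chi(x)+\chi(y)\big)\varphi(x)\,|P(x-y)-P(y)|\,p(x,y)\le C\sigma H^2\av{\chi w}.
\]
Finally, $\av{\chi|gv|}\le CbH\le C\sigma bH^2$ by \eqref{gv}, \eqref{moments} and \eqref{big}. The claim follows from \eqref{moments}.
\end{proof}

\begin{lem}\label{ext}
Let $L\ge1$, $\rho\in(0,1]$, $|x|\le L$ and $\rho+\dist(x,\Omega)\ge1/L$. Then
\[
m\,|U(x,\rho)-U|\le C_L\,\sigma\av{\chi|u-U|}.
\]
\end{lem}

\begin{proof}
For $y\in\Omega$, the numbers $\rho+|x-y|$ and $1+|y|$ are comparable and differ by at most $L+1$. Hence $K_\rho*\chi(x)\ge c_Lm$ and $|K_\rho(x-y)-P(y)|\le C_L\sigma\varphi(y)$. Since $\int_\Omega(u-U)P=0$,
\[
\big(U(x,\rho)-U\big)\,K_\rho*\chi(x)=\int_\Omega\big(u(y)-U\big)\big(K_\rho(x-y)-P(y)\big)\,dy,
\]
and the result follows.
\end{proof}

\subsection{Reduction to the difference of the averages}

\begin{prop}\label{red}
There is $q\in(0,1)$, depending only on $n$, with the following property. If $\eps\le q^2$ and \eqref{big} holds, then it is impossible that
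\begin{equation}\label{small}
|W(z,r)|\le qHr^\alpha\qquad\textrm{for all }z\in Z\textrm{ and }r\ge\delta .
\end{equation}
\end{prop}

\begin{proof}
Suppose \eqref{small}. Rescale at $(z,r)$, with $r$ admissible, and let $v:=u-V$. Since $(u-U)(u-V)\ge-W^2/4$, Lemma~\ref{energy} gives the first of the bounds
\begin{equation}\label{in}
\av{\chi v^2}\le Cq^2bH^2,\qquad \av{\chi|v|(1+|x|)^\alpha}\le CqbH .
\end{equation}
The second follows from the Cauchy--Schwarz inequality and \eqref{moments}. As $\sigma b\le Cm$, for $x$ and $\rho$ as in Lemma~\ref{ext} we obtain
\begin{equation}\label{out}
|U(x,\rho)-V|\le C_LqH .
\end{equation}
We now write the equation as
\begin{equation}\label{eq2}
\int a(x,y)J(x-y)\big(v(x)-v(y)\big)\,dy+\chi\,(v-e)+\eta\,(P*\chi)\,\big(u-U(x,1)\big)=0,
\end{equation}
where $e(x):=P*u(x)-P*u(0)+g(x)$. By \eqref{k2} and \eqref{big}, $|e|\le C\sigma Hw$ in $\Omega$.
\medskip

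\emph{Step 1: variation of $V$.} Let $L\ge1$ and $\psi:=\min\{1,(L+1-|x|)_+\}$. Multiply \eqref{eq2} by $\psi v$ and integrate. The bound for $J$ gives
\[
\int J(x-y)|\psi(x)-\psi(y)|(1+|x|+|y|)^\alpha\,dy\le C_L\sigma\varphi(x)(1+|x|)^\alpha .
\]
So, by \eqref{cacc} and \eqref{in}, the first term is at least $-C_L\sigma qbH^2\ge-C_LqmH^2$. The second term is at least $-\frac14\int\psi\chi e^2\ge-C_L\sigma^2\theta H^2\ge-C_LqmH^2$. In $B_{L+1}$ the function $P*\chi$ is comparable to $m$. Thus, by \eqref{out}, the third term is at least $c_Lm\int\psi\eta v^2-C_LqmH^2$.

Dividing by $m$, and using \eqref{in} inside $\Omega$, we find $\int_{B_L}v^2\le C_LqH^2$. Together with \eqref{growth}, this gives
\[
\av{|v|}\le\tau H,\qquad\textrm{where }\tau:=C_L\sqrt q+CL^{-1/2}.
\]
By \eqref{odes}, in the original variables this means $|V'|\le\tau He^{-\lambda t}$. Therefore
\begin{equation}\label{varV}
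|V(z,r)-V(z,\rho)|\le2\tau Hr^\alpha\qquad\textrm{for }\delta\le\rho\le r,\ r\textrm{ admissible}.
\end{equation}

\emph{Step 2: the smallest scale.} Let $x\in\R^n$, let $\bar z$ be a point of $Z$ nearest to $x$, and let $\rho:=\max\{\delta,|x-\bar z|\}$. We claim that
\begin{equation}\label{bottom}
|u(x)-V(\bar z,\rho)|\le CqH\rho^\alpha .
\end{equation}
Rescale at $(\bar z,\rho)$. If $x\notin\Omega$, then $u(x)=U(x,\delta)$ and $\delta+\dist(x,\Omega)\ge1$, so \eqref{out} applies. If $x\in\Omega$ and $\delta=1$, then $J=0$ and $v(x)=e(x)$.

Otherwise we are in case (L) and $B_1(x)\subset\Omega$. Let $\omega(y):=\min\{|y-x|,|y-x|^{1/2}\}$. By \eqref{growth}, $\tilde v:=v-CH\omega\le0$ outside $B_1(x)$. Also $\int J(y-\xi)|\omega(y)-\omega(\xi)|\,d\xi\le C\sigma$. So \eqref{eq2} gives
\[
\tilde v(y)+\int J(y-\xi)\big(\tilde v(y)-\tilde v(\xi)\big)\,d\xi\le C\sigma H\qquad\textrm{for }y\in B_1(x).
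\]
Since $J$ is integrable, evaluating along a maximizing sequence shows that $\sup\tilde v\le C\sigma H$. Hence $v(x)\le C\sigma H$. The same holds for $-v$, and \eqref{bottom} is proved.
\medskip

\emph{Step 3: conclusion.} Let $z\in Z$, let $r$ be admissible, and let $|x-z|\le r$. Then $\rho\le r$ and $|z-\bar z|\le2r$. By \eqref{k2} and \eqref{big}, $|V(\bar z,r)-V(z,r)|\le C\sigma Hr^\alpha$. Adding \eqref{varV} and \eqref{bottom}, we get
\[
|u(x)-V(z,r)|\le C(q+\tau)Hr^\alpha .
\]
In case (A), the choice $r=1$ gives $\osc u\le C(q+\tau)H$, so the same inequality holds for $r>1$. Thus $H\le C(q+\tau)H$. Choosing first $L$ large and then $q$ small, we reach a contradiction.
\end{proof}

\section{Arbitrary sets}\label{arb}

Let $\lambda_*:=2(\sqrt2-1)$, the positive root of $1-\lambda-\lambda^2/4$.

\subsection{The estimate}

\begin{thm}\label{thA}
There are $s_n,C_n>0$ such that the following holds for $s\le s_n$ and $\alpha:=4(\sqrt2-1)s-C_ns^2\log(1/s)$. If $\Omega\subset\R^n$ is a bounded measurable set of positive measure and $f\in L^\infty(\Omega)$, then the weak solution of \eqref{pb} satisfies \eqref{univ}, with $C$ depending only on $n$ and $s$.
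\end{thm}

\begin{proof}
By scaling we are in case (A). Consider first $u=u_\delta$, and suppose \eqref{big}. Fix $z$, and define
\[
A:=m(1+\mu),\qquad \Gamma:=\frac W{1+\mu},\qquad h:=u-V-\mu\Gamma=u-U+\Gamma .
\]
We have $\mu\chi-m\eta=\chi-m$ and $\mu(\theta-m)=b-A$. In particular,
\begin{equation}\label{Th}
Tu=(\chi+m\eta)h+(\chi-m)\Gamma .
\end{equation}
Insert $W'=(1+\mu)\Gamma'-(\theta-m)\Gamma$ in \eqref{W}. Since $m(\theta-m)+\mu^2\theta+m(1-\theta)=\mu b$, we find
\begin{equation}\label{Gam}
A\Gamma'+b\Gamma=\av{(\chi-m)h}.
\end{equation}

The number $k:=V+(1+\lambda)\mu\Gamma$ lies between $V$ and $U$, and $u-k=h-\lambda\mu\Gamma$. By \eqref{Th} and \eqref{Gam},
\begin{align*}
\av{(u-k)Tu}&=\av{(\chi+m\eta)(h^2-\lambda\mu\Gamma h)}+\Gamma\av{(\chi-m)h}-\lambda\mu(\theta-m)\Gamma^2\\
&\ge-\frac{\lambda^2}4b\Gamma^2+A\Gamma\Gamma'+b\Gamma^2-\lambda(b-A)\Gamma^2\\
&=A\big(\Gamma\Gamma'+\lambda\Gamma^2\big)+\Big(1-\lambda-\frac{\lambda^2}4\Big)b\,\Gamma^2 .
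\end{align*}
By Lemma~\ref{energy}, the left hand side is at most $C\eps bH^2r^{2\alpha}$. Moreover $1-\lambda-\lambda^2/4\ge\lambda_*-\lambda$. So $G:=r^{-\alpha}\Gamma=e^{\lambda t}\Gamma$ satisfies
\[
A\,GG'\le-b\big[(\lambda_*-\lambda)G^2-C\eps H^2\big]\qquad\textrm{for }r\ge\delta.
\]
Thus $G^2$ decreases whenever it exceeds $C\eps H^2/(\lambda_*-\lambda)$. Since $G\to0$ as $t\to-\infty$, it never exceeds this value. If $C_n$ is large, we obtain \eqref{small}, which contradicts Proposition~\ref{red}. Hence $H<1/\sigma$, and
\[
|u_\delta(x)-u_\delta(y)|\le\frac2\sigma\max\{\delta,|x-y|\}^\alpha .
\]

The functions $u_\delta$ are uniformly bounded. Along a sequence $\delta\to0$, they converge locally uniformly to some $u$ with $[u]_{C^\alpha(\R^n)}\le2/\sigma$. Since $K_\delta$ increases to $K_0$, Fatou's Lemma gives
\[
I_0[u]\le\liminf_{\delta\to0}I_\delta[u_\delta]\le\liminf_{\delta\to0}I_\delta[v]\le I_0[v]\qquad\textrm{for all }v\in H^s_\Omega .
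\]
So $u$ is the weak solution with zero average.
\end{proof}

\subsection{Optimality}

\begin{thm}\label{thB}
There are $s_n,C_n>0$ such that, if $s\le s_n$ and $4(\sqrt2-1)s+C_ns^3<\alpha<1$, then no constant $C$ makes \eqref{univ} true for all bounded smooth open sets.
\end{thm}

\begin{proof}
Let $\gamma:=(2-\sqrt2)\sigma$ and $\varrho(x):=|x|^\gamma\chi_{B_1}(x)$. We first construct a singular solution for the operator
\[
\mathcal Lv(x):=\int\big(\varrho(x)+\varrho(y)\big)K_0(x-y)\big(v(x)-v(y)\big)\,dy .
\]

\emph{Step 1: the exponent.} For $\beta=\lambda\sigma$, with $\lambda$ near $\lambda_*$, the integral
\[
\Psi(\beta):=\int\Big[\frac{(1+|y|^\gamma)(1-|y|^\beta)}{|e_1-y|^N}+|y|^{\beta+\gamma-N}\Big]dy
\]
converges, because $\gamma<\beta<\sigma<\beta+\gamma<1$. We have $|1-|y|^\beta|\le\sigma(1+|y|^\sigma)|\log|y||$. So replacing $|e_1-y|^{-N}$ by $|y|^{-N}\chi_{\{|y|>1\}}$ changes $\Psi$ by $O(\sigma)$. Therefore
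\[
\frac{\sigma\Psi(\beta)}{|\Sph|}=1+\frac1{\sqrt2-1}-\frac1{1-\lambda}+\frac1{\lambda-(\sqrt2-1)}+O(\sigma^2).
\]
The main term has a simple zero at $\lambda_*$. Hence $\Psi$ has a zero $\beta=\lambda_*\sigma+O(\sigma^3)$, which we fix. We choose $C_n$ so that $s<\beta<\alpha$.
\medskip

\emph{Step 2: the singular solution.} Take a radial function $u_0$ in $\overline B_1$ that is smooth away from the origin, equals $|x|^\beta$ in $B_{1/4}$, vanishes outside $B_{1/2}$, and satisfies
\begin{equation}\label{cond}
\int\varrho(y)u_0(y)\,|y|^{-N}dy=\int\varrho(y)u_0(y)\,|e_1-y|^{-N}dy=0 .
\end{equation}
These conditions can be met by modifying $u_0$ in $B_{1/2}\setminus B_{1/4}$. They are independent, since $|y|^{-N}$ is decreasing in $|y|$, while the spherical means of the subharmonic function $|e_1-y|^{-N}$ are increasing.

For $|x|>1$ we set $u_0:=K_0*(\varrho u_0)/K_0*\varrho$, so that $\mathcal Lu_0=0$ there. The numerator is smooth up to $\partial B_1$, and vanishes on it by \eqref{cond}. Near $\partial B_1$, the denominator is bounded below and its logarithmic gradient is at most $N/(|x|-1)$. So $u_0$ is bounded, and Lipschitz away from the origin.

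Now let $|x|<1/8$. Add the first integral of \eqref{cond} to $\mathcal Lu_0(x)/\kappa$, and subtract
\[
0=|x|^{\beta+\gamma-\sigma}\Psi(\beta)=\int\Big[\frac{(|x|^\gamma+|y|^\gamma)(|x|^\beta-|y|^\beta)}{|x-y|^N}+|y|^{\beta+\gamma-N}\Big]dy .
\]
The integrands cancel in $B_{1/4}$. What remains is the integral over $|y|>1/4$ of
\[
|x|^\gamma\,\frac{|y|^\beta-u_0}{|x-y|^N}+|x|^\beta\,\frac{\varrho-|y|^\gamma}{|x-y|^N}+\big(\varrho u_0-|y|^{\beta+\gamma}\big)\Big(\frac1{|y|^N}-\frac1{|x-y|^N}\Big),
\]
which is $O(|x|^\gamma)$. Thus $\mathcal Lu_0=\varrho f_0$ almost everywhere, with $f_0$ bounded and continuous in $B_1\setminus\{0\}$. By Fubini's Theorem, for every bounded $\psi\in C^\beta(\R^n)$,
\begin{equation}\label{weighted}
\iint\varrho(x)K_0(x-y)\big(u_0(x)-u_0(y)\big)\big(\psi(x)-\psi(y)\big)=\int\varrho f_0\psi .
\end{equation}
In particular $\int\varrho f_0=0$.
\medskip

\emph{Step 3: approximation by sets.} Let $\Omega_j\subset B_1$ be finite unions of balls with disjoint closures, such that $|\Omega_j|\to0$ and $\chi_{\Omega_j}/|\Omega_j|\rightharpoonup\varrho/\int\varrho$ as measures. Let $f_j$ be $f_0$ minus its average in $\Omega_j$; this average tends to zero. Let $u_j$ be the corresponding solution with zero average.

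If \eqref{univ} held uniformly, a subsequence of $u_j$ would converge, boundedly and locally uniformly, to some $u\in C^\alpha(\R^n)$. Since $\beta>s$, any bounded $\psi\in C^\beta(\R^n)$ is a test function, and
\[
\int_{\Omega_j}\int_{\R^n}\Big(1-\frac{\chi_{\Omega_j}(y)}2\Big)K_0(x-y)\big(u_j(x)-u_j(y)\big)\big(\psi(x)-\psi(y)\big)\,dy\,dx=\int_{\Omega_j}f_j\psi .
\]
The integrand is dominated by a multiple of $K_0(x-y)\min\{1,|x-y|^{\alpha+\beta}\}$, which is integrable in $y$. So the inner integral converges, uniformly for $x\in\overline B_1$, to a continuous function. Dividing by $|\Omega_j|$ and passing to the limit, we see that $u$ also satisfies \eqref{weighted}. The choice $\psi=u-u_0$ shows that $u-u_0$ is constant. This is a contradiction, because $u_0\notin C^\alpha$.
\end{proof}

\section{Lipschitz and convex domains}\label{lip}

Below, $[f]_{C^0}$ and $\|f\|_{C^0}$ stand for the $L^\infty$ norm, and no continuity is required in that case.

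\begin{thm}\label{thL}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and $1\le\lambda<2-\vartheta(\Omega)$. There is $s_0=s_0(\Omega,\lambda)>0$ such that, if $s\le s_0$ and $\alpha:=2s\lambda$, the weak solution of \eqref{pb} satisfies
\[
[u]_{C^\alpha(\R^n)}\le C\,[f]_{C^{\alpha-2s}(\overline\Omega)},
\]
with $C$ depending only on $n$, $s$ and $\lambda$. If $\Omega$ is convex, then any $\lambda\in[1,\frac32)$ is allowed, and $s_0$ depends only on $n$ and $\lambda$.
\end{thm}

\begin{proof}
By scaling we are in case (L). Fix $\nu$ with $\lambda-1<\nu<1-\vartheta(\Omega)$.
\medskip

\emph{Step 1: geometry.} For $z\in\partial\Omega$, let $D(R):=|\Omega\cap B_R(z)|/|B_R|$. There is $\Lambda\ge1$, independent of $z$, such that for all $0<r\le R$ and $\tau>0$
\begin{equation}\label{geom}
D(R)\le\Lambda D(r),\qquad \big|\{x\in B_R(z)\setminus\Omega:\ \dist(x,\Omega)<\tau R\}\big|\le\Lambda\tau|B_R| .
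\end{equation}
If $\Omega$ is convex, then $\Lambda$ depends only on $n$. Indeed, $D$ is nonincreasing, and the level sets of $\dist(\cdot,\Omega)$ are convex hypersurfaces, with area at most $|\partial B_R|$ inside $B_R(z)$.

Since $P$ is radially decreasing, $m$ is the average of $D(rR)$ with respect to a probability measure in $R$, whose density is at most $C\sigma/R$. This has two consequences. First, as a function of $t$,
\begin{equation}\label{mono}
m(t_1)\le\Lambda\,m(t_2)\qquad\textrm{for }t_1\le t_2 .
\end{equation}
Second, $\mu\ge\nu$ if $\sigma$ is small. Indeed, $D(R)\le(\vartheta(\Omega)+1-\nu)/2$ for $R$ outside a fixed compact subset of $(0,\infty)$, and that subset has weight $O(\sigma)$. For convex domains we simply have $D\le\frac12$.
\medskip

\emph{Step 2: the truncated problem.} Consider $u=u_\delta$, and suppose \eqref{big}. We write $o(1)$ for quantities that tend to zero with $\sigma$, at a rate depending only on $n$, $\Lambda$, $\nu$ and $\lambda$.

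Rescale at $(z,r)$. If $|x|\le L$ and $\dist(x,\Omega)\ge1/L$, then $m|u(x)-U|\le C_L\sigma bH$ by Lemma~\ref{ext}, \eqref{growth} and \eqref{moments}. By \eqref{geom}, the integral of $\varphi$ over the rest of $\R^n\setminus\Omega$ is at most $C\Lambda/L$. Using \eqref{growth} and the Cauchy--Schwarz inequality there, we get
\[
m\av{\eta|u-U|(1+|x|)^\alpha}\le\big(C_L\sigma+C\sqrt{\Lambda/L}\big)bH .
\]
As $L$ is arbitrary, the left hand side is $o(1)bH$. Lemma~\ref{energy} with $k=V$ now gives $\av{\chi(u-V)^2}\le o(1)bH^2$, and so $\av{\chi|u-V|}\le o(1)bH$. In the original variables, \eqref{W} becomes
\[
|mW'+bW|\le o(1)\,bHe^{-\lambda t}.
\]
Since $\theta=m+m'$ and $\nu\le\mu\le1$, we have
\[
1+\nu+\nu\,\frac{m'}m\le\frac bm\le2+\frac{m'}m .
\]
Set $G:=e^{\lambda t}|W|$, $M:=m^\nu$ and $\gamma:=1+\nu-\lambda>0$. Then, almost everywhere,
\[
(MG)'\le-\gamma MG+o(1)H\,(2M+M'/\nu).
\]
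We integrate from $-\infty$, which is allowed because $MG\le H$. Integrating by parts the term with $M'$, and using \eqref{mono}, we obtain
\[
MG\le o(1)H\Big(\frac{2\Lambda}\gamma+\frac1\nu\Big)M .
\]
For small $\sigma$ this gives \eqref{small}, which contradicts Proposition~\ref{red}. Hence $H<1/\sigma$.

By the proof of Theorem~\ref{thA}, $u_\delta$ converges boundedly to the weak solution $u$ along a sequence $\delta\to0$. So $u$ satisfies
\begin{equation}\label{bdry}
|u(x)-V(z,r)|\le r^\alpha/\sigma\qquad\textrm{for }z\in\partial\Omega,\ r>0,\ |x-z|\le r .
\end{equation}

\emph{Step 3: away from the boundary.} Constants now depend on $n$, $s$ and $\lambda$. Let $x,y\in\R^n$, let $z\in\partial\Omega$ be nearest to $x$, and let $d:=|x-z|$. If $|x-y|\ge d/2$, then \eqref{bdry} with $r=3|x-y|$ gives $|u(x)-u(y)|\le C|x-y|^\alpha$. It remains to show that, after rescaling at $(z,d)$, we have $[u]_{C^\alpha(B_{1/2}(x))}\le C$. The function $v:=u-V$ satisfies $|v(y)|\le C(1+|y|)^\alpha$ and $\int Pv=-f_z$.

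If $x\notin\Omega$, we differentiate $u=K_0*(\chi u)/K_0*\chi$ and find, for $y\in B_{1/2}(x)$,
\[
|\nabla u(y)|\le\frac N{K_0*\chi(y)}\int_\Omega K_0(y-\xi)\frac{|v(\xi)-v(y)|}{|\xi-y|}\,d\xi\le C .
\]
If $x\in\Omega$, let $v_0:=v\chi_{B_4}$. For $y\in B_1(x)$,
\[
(-\Delta)^sv_0(y)=f(y)-f_z+\int_{|\xi|>4}\big(K_0(y-\xi)-P(\xi)\big)v(\xi)\,d\xi-\int_{B_4}Pv .
\]
The right hand side is bounded in $C^{\alpha-2s}(B_1(x))$. We conclude with the interior estimate
\[
\|v_0\|_{C^\alpha(B_{1/2}(x))}\le C\big(\|v_0\|_{L^\infty(\R^n)}+\|(-\Delta)^sv_0\|_{C^{\alpha-2s}(B_1(x))}\big),
\]
which holds for $2s\le\alpha<1$; see \cite{RS} and \cite[Chapter~2]{FR}.
\end{proof}

\section{Singular solutions in convex domains}\label{sing}

In this section $s\in(0,1)$ is arbitrary and $n\ge4$. Functions may be complex valued, and forms are extended bilinearly.

\begin{thm}\label{thC}
Let $0<s<\alpha<1$. If $n$ is large enough, there are a bounded convex domain $\Omega\subset\R^n$ and $f\in L^\infty(\Omega)$, with zero average, such that the weak solution of \eqref{pb} is not in $C^\alpha(\overline\Omega)$.
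\end{thm}

The domain will be a thin spherical sector. For $\omega,\omega'\in\Sph$ and $0\le\re\beta<\sigma$, let
\[
k_\beta(\omega,\omega'):=\int_0^\infty\frac{z^{n-1+\beta}\,dz}{|\omega-z\omega'|^N}=\int_0^\infty\frac{z^{\sigma-1-\beta}\,dz}{|\omega-z\omega'|^N},\qquad d_\beta:=k_\beta-k_0 .
\]
The two integrals are related by $z\mapsto1/z$. If we average the two resulting expressions for $d_\beta$, the numerator vanishes to second order at $z=1$. Since $|\omega-z\omega'|^2=(z-1)^2+z|\omega-\omega'|^2$, we get
\begin{equation}\label{kd}
k_0\asymp|\omega-\omega'|^{1-N},\qquad |d_\beta|\le C|\omega-\omega'|^{3-N}.
\end{equation}
The constants depend on $n$ and $s$, and are locally uniform in $\beta$. In particular, $d_\beta(\omega,\cdot)$ is integrable on the sphere.

\subsection{The limit of an infinitely thin cone}

The exponents of thin cones are governed by the holomorphic function
\[
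F(\beta):=\int_{\Sph}\Big(2d_\beta+\frac{d_\beta^2}{k_0}\Big)(\omega,e_1)\,d\omega=\int_{\Sph}\Big(\frac{k_\beta^2}{k_0}-k_0\Big)(\omega,e_1)\,d\omega .
\]

\begin{lem}\label{zero}
As $n\to\infty$, the function $F$ has an isolated zero
\[
\beta_n=s+\frac{2\pi i+o(1)}{\log n}.
\]
\end{lem}

\begin{proof}
Let $\beta=s+\xi/\log n$, with $|\xi|\le10$. In this proof constants depend only on $s$. With $c:=\omega\cdot e_1$,
\[
\frac{F(\beta)}{|\mathbb S^{n-2}|}=\int_{-1}^1\Big(\frac{k_\beta^2}{k_0}-k_0\Big)(1-c^2)^{\frac{n-3}2}dc,\qquad k_\beta=\int_0^\infty\frac{z^{\sigma-\beta-1}\,dz}{(1-2cz+z^2)^{N/2}} .
\]
Let $\tau:=\int_\R(1+x^2)^{-N/2}dx\asymp n^{-1/2}$.

Suppose first that $c\le n^{-1/2}$, and set $\ell:=(\sqrt n+n|c|)^{-1}$. For $p$ in a compact subset of $(0,\infty)$,
\[
\int_0^\infty z^{p-1}(1-2cz+z^2)^{-N/2}dz\asymp\ell^p .
\]
The lower bound comes from $z\le\ell$. For the upper bound we use $1-2cz+z^2\ge(1-\frac2n)(1+\frac{z^2}2)$ and, when $c<0$, also $1-2cz+z^2\ge1+2|c|z$. Since $\ell\ge1/(2n)$, it follows that $|k_\beta|^2/k_0+k_0\le C\ell^{\sigma-2\re\beta}+C\le C$. So this region contributes $O(\tau)$.

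Now let $c>n^{-1/2}$. Let $X$ be a random variable with density $\tau^{-1}(1+x^2)^{-N/2}$, and let $Y:=X\sqrt{1-c^2}/c$. The substitution $z=c+x\sqrt{1-c^2}$ gives
\[
k_\beta=\tau\,(1-c^2)^{\frac{1-N}2}c^{\sigma-\beta-1}\,\mathbb E\big[(1+Y)^{\sigma-\beta-1};\,Y>-1\big].
\]
The variable $Y$ is symmetric and unimodal, and $\mathbb EY^2\le Cv_c$, where $v_c:=(1-c^2)/(nc^2)\le1$. By Chebyshev's inequality and unimodality, its density on $[-1,-\frac12]$ is at most $Cv_c$. A Taylor expansion on $Y>-\frac12$ then shows that the expectation above is $1+O(v_c)$. This is also true with $0$ in place of $\beta$. In that case the expectation is moreover bounded below, since $0\le Y\le C$ with probability at least $\frac14$.

As $|c^{\sigma-2\beta}|\le C$ in this region, its contribution is $\tau$ times
\[
\int_{n^{-1/2}}^1\frac{c^{\sigma-1-2\beta}-c^{\sigma-1}+O(v_c/c)}{(1-c^2)^{1+s}}\,dc=\int_{n^{-1/2}}^1c^{\sigma-1-2\beta}\,dc+O(1).
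\]
Therefore, uniformly in $|\xi|\le10$,
\[
\frac{F(s+\xi/\log n)}{|\mathbb S^{n-2}|\,\tau\log n}\longrightarrow\frac{e^\xi-1}{2\xi}.
\]
The result follows from Hurwitz's Theorem at $\xi=2\pi i$.
\end{proof}

\subsection{Thin cones}

We fix $n$ so large that $0<\re\beta_n<\min\{\alpha,\sigma\}$. Constants now depend on $n$ and $s$. For small $\delta>0$, let $S:=\{\omega\in\Sph:|\omega-e_1|<\delta\}$, and let $\Sigma$ be the convex cone over $S$. The function $a$ refers to $\Sigma$.

\begin{prop}\label{cone}
If $\delta$ is small, there are $\beta$ with $0<\re\beta<\min\{\alpha,\sigma\}$, and $G\in L^2(\Sph)$ not identically zero in $S$, with the following property. The function $u(x):=|x|^\beta G(x/|x|)$ has finite energy in $B_R\times B_R$ for every $R$, and $\E_\Sigma(u,v)=0$ for all bounded $v\in H^s_\Sigma$ with compact support.
\end{prop}

\begin{proof}
\emph{Step 1: an equation on the sphere.} Let
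\[
\A(G,h):=\frac12\iint a\,k_0\,\big(G(\omega)-G(\omega')\big)\big(h(\omega)-h(\omega')\big).
\]
Functions of finite $\A$-energy belong to $L^2(\Sph)$. We look for such a function $G$ with
\begin{equation}\label{sph}
\A(G,h)=\iint a\,d_\beta\,G(\omega')h(\omega)\qquad\textrm{for all $h$ of finite $\A$-energy}.
\end{equation}
For $g$ defined in $S$, write $k_0g(\omega):=\int_Sk_0(\omega,\omega')g(\omega')\,d\omega'$, and likewise for other kernels. We extend $g$ in two ways, by setting outside $S$
\[
\hat g:=\frac{k_0g}{k_01},\qquad G_g:=\hat g+\frac{d_\beta g}{k_01}.
\]
The extension $\hat g$ is $\A$-orthogonal to the functions that vanish in $S$. Let $X$ be the space of those $g$ for which $\|g\|_X^2:=\A(\hat g,\overline{\hat g})$ is finite, and $X_0$ the Hilbert subspace of functions with zero average. By \eqref{kd}, $|d_\beta g|^2\le C\,(k_01)\,|d_\beta|(|g|^2)$. So $G_g$ has finite energy when $g\in X$.

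By construction, $G=G_g$ satisfies \eqref{sph} for all $h$ that vanish in $S$. Thus \eqref{sph} reduces to
\begin{equation}\label{redsph}
\A(\hat g,\hat h)=Q_\beta(g,h):=\iint a\,d_\beta\,G_g(\omega')\hat h(\omega)\qquad\textrm{for all }h\in X .
\end{equation}
We claim that, uniformly in $\delta$ and for $\beta$ near $\beta_n$,
\begin{equation}\label{Qb}
\iint a\,|d_\beta|\,\big(|\hat g(\omega)|^2+|G_g(\omega)|^2\big)\le C\big(\|g\|_{L^2(S)}^2+\delta^2\|g\|_X^2\big).
\end{equation}
For $\omega\in S$, and for the difference $G_g-\hat g$, this follows from the integrability of $d_\beta$ and the bound for $|d_\beta g|^2$ above. If $\omega\notin S$ and $|\omega-e_1|\le2\delta$, we use $|\hat g(\omega)|\le|g(\omega')|+|\hat g(\omega)-g(\omega')|$ and $|d_\beta|\le C\delta^2k_0$. If $|\omega-e_1|>2\delta$, the values of $k_0(\omega,\cdot)$ on $S$ are comparable, so $|\hat g(\omega)|^2\le C\|g\|^2_{L^2(S)}/|S|$. This proves \eqref{Qb}.

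By \eqref{kd}, $\|g\|^2_{L^2(S)}\le C\delta^{2s}\|g\|_X^2$ for $g\in X_0$. Hence, for $g,h\in X_0$,
\[
|Q_\beta(g,h)|\le C\delta^{2s}\|g\|_X\|h\|_X,\qquad |Q_\beta(1,h)|+|Q_\beta(h,1)|\le C\delta^s|S|^{1/2}\|h\|_X .
\]
For small $\delta$, a Neumann series gives $g_\beta\in X_0$ such that $g=1+g_\beta$ satisfies \eqref{redsph} for all $h\in X_0$. Moreover $g_\beta$ is holomorphic in $\beta$, and $\|g_\beta\|_X\le C\delta^s|S|^{1/2}$. The remaining equation, for $h=1$, is $F_\delta(\beta)=0$, where
\[
F_\delta(\beta):=\frac{Q_\beta(1+g_\beta,1)}{|S|}=\frac1{|S|}\Big(\iint a\,d_\beta+\int_{\Sph\setminus S}\frac{(d_\beta1)^2}{k_01}\Big)+O(\delta^{2s}).
\]
Fix $\rho>\delta$. By \eqref{kd}, the part of these integrals in which all variables are within $\rho$ of $e_1$ is $O(|S|\rho^{2-\sigma})$. In the rest, the kernels are uniformly continuous. It follows that $F_\delta\to F$ uniformly near $\beta_n$ as $\delta\to0$. By Lemma~\ref{zero} and Hurwitz's Theorem, $F_\delta$ has a zero $\beta$ close to $\beta_n$. So $G:=G_{1+g_\beta}$ solves \eqref{sph}.
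\medskip

\emph{Step 2: from the sphere to the cone.} Write $x=r\omega$ and $y=\rho\omega'$. Then
\[
|u(x)-u(y)|\le r^{\re\beta}|G(\omega)-G(\omega')|+|G(\omega')|\,|r^\beta-\rho^\beta| .
\]
The first term has locally finite energy because $G$ has finite $\A$-energy. So does the second, because $\int_{B_R}|r^\beta-\rho^\beta|^2|x-y|^{-N}dx\le C_R\rho^{-\sigma}$ for $y\in B_R$. Also $\int|u|(1+|x|)^{-N}<\infty$. Thus $\E_\Sigma(u,v)$ converges absolutely for $v$ as in the statement.

Suppose first that $v$ vanishes near the origin, and let
\[
h(\omega):=\int_0^\infty v(r\omega)\,r^{n-1+\beta-\sigma}dr,\qquad \tilde v(x):=|x|^\beta v(x)\in H^s_\Sigma .
\]
Then
\[
k_0(\omega,\omega')\big(h(\omega)-h(\omega')\big)=\int_0^\infty\!\!\int_0^\infty\frac{\tilde v(r\omega)-\tilde v(\rho\omega')}{|r\omega-\rho\omega'|^N}(r\rho)^{n-1}dr\,d\rho .
\]
The integrand vanishes unless $\min\{r,\rho\}\le R$, for some $R$ depending on $v$. On that set, the measure $|r\omega-\rho\omega'|^{-N}(r\rho)^{n-1}dr\,d\rho$ has mass at most $C_Rk_0$. By the Cauchy--Schwarz inequality, $h$ has finite $\A$-energy.

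Now restrict the integral $\E_\Sigma(u,v)/c_{n,s}$ to $|\omega-\omega'|>\tau$. Using symmetry and integrating in $r$ and $\rho$, it becomes
\[
\iint_{|\omega-\omega'|>\tau}a\,h(\omega)\big(k_0\,G(\omega)-k_\beta\,G(\omega')\big).
\]
As $\tau\to0$, this tends to the difference of the two sides of \eqref{sph}, which is zero.

For general $v$, take a smooth cutoff $\zeta$ equal to $1$ near the origin. Since $v$ is bounded and $n>\sigma$, the functions $v\,\zeta(\cdot/\tau)$ tend to zero in $H^s_\Sigma$ as $\tau\to0$. So the general case follows from the previous one.
\end{proof}

\subsection{Bounded domains}

\begin{proof}[Proof of Theorem~\ref{thC}]
Fix $\delta$, $\beta$ and $G$ as in Proposition~\ref{cone}, and let $\Omega:=\Sigma\cap B_1$. Constants may now depend on all these data.
\medskip

\emph{Step 1: $G\in L^p$ for all $p<\infty$.} Outside $S$ we have $k_01\asymp\dist(\cdot,S)^{-\sigma}$. So $|\hat h|$ is bounded by a multiple of the maximal function of $h\chi_S$. Since $d_\beta$ is an integrable kernel,
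\[
\|G_g\|_{L^p}\le C_p\|g\|_{L^p(S)},\qquad |Q_\beta(g,h)|\le C_p\|g\|_{L^p(S)}\|h\|_{L^{p'}(S)}\qquad(1<p<\infty).
\]
Also, $\A(\hat g,\hat h)=\frac12\iint_{S\times S}\bar k\,(g(\omega)-g(\omega'))(h(\omega)-h(\omega'))$, where
\[
\bar k(\omega,\omega'):=k_0(\omega,\omega')+\int_{\Sph\setminus S}\frac{k_0(\omega,\xi)k_0(\xi,\omega')}{k_01(\xi)}\,d\xi\ \ge\ k_0(\omega,\omega').
\]
Suppose that $g=G|_S$ is in $L^p$ for some $p\ge2$, and let $g_1$ be its real or imaginary part. Test \eqref{redsph} with $h=g_1\min\{|g_1|,M\}^{p-2}$. This shows that $g_1\min\{|g_1|,M\}^{p/2-1}$ is bounded in $H^s(S)$, uniformly in $M$. By the Sobolev inequality, $g\in L^{p(n-1)/(n-1-\sigma)}$. Iterating proves the claim.
\medskip

\emph{Step 2: cutting off.} Let $\zeta\in C_c^\infty(B_{1/2})$ be radial and equal to $1$ near the origin. Let $v\in H^s_\Omega$ be bounded. Then $\E_\Sigma(u,\zeta v)=0$, and subtracting this from $\E_\Sigma(\zeta u,v)$ gives
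\[
\E_\Sigma(\zeta u,v)=c_{n,s}\lim_{\tau\to0}\iint_{|\omega-\omega'|>\tau}a\,\frac{\zeta(x)-\zeta(y)}{|x-y|^N}\,u(y)\,v(x)\,dx\,dy .
\]
Put $\rho=rz$, and pair $z$ with $1/z$ near $z=1$, as in \eqref{kd}. We obtain
\[
\Big|\int_0^\infty\frac{\zeta(r)-\zeta(\rho)}{|r\omega-\rho\omega'|^N}\rho^{n-1+\beta}d\rho\Big|\le C(1+r)^{-N}|\omega-\omega'|^{3-N}.
\]
The forms $\E_\Sigma(\zeta u,v)$ and $\E_\Omega(\zeta u,v)$ differ only by pairs with one point in $B_{1/2}$ and the other outside $B_1$. Therefore
\[
\E_\Omega(\zeta u,v)=\int_{\R^n}\Phi v,\qquad |\Phi(x)|\le(1+|x|)^{-N}\Phi_0(x/|x|),
\]
where $\Phi_0\in L^p(\Sph)$ for all $p<\infty$, by Step 1.

Let $\hat v$ now denote the extension of $v|_\Omega$ that satisfies $\mathcal N_s\hat v=0$ outside $\overline\Omega$. In $B_2$ it is bounded by a multiple of the maximal function of $v\chi_\Omega$, and elsewhere by $C\|v\|_{L^1(\Omega)}$. So $\int\Phi\hat v=\int_\Omega f_1v$, for a function $f_1$ that is in $L^p(\Omega)$ for all $p<\infty$. For $u_1:=\widehat{\zeta u}$, orthogonality gives
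\[
\E_\Omega(u_1,v)=\E_\Omega(\zeta u,\hat v)=\int_\Omega f_1v .
\]
By truncation, this extends to all $v\in H^s_\Omega$. So $u_1$ is a weak solution with right hand side $f_1$, and $u_1=u$ in $\Omega$ near the origin.
\medskip

\emph{Step 3: conclusion.} Suppose that every bounded $f$ had a solution in $C^\alpha(\overline\Omega)$. By the Closed Graph Theorem, the solution operator would be bounded from $L^\infty$ to $C^\alpha$. It is also bounded on $L^2(\Omega)$.

Fix $0<\tau<\alpha-\re\beta$. For small $r$, split $f_1$ into the parts where $|f_1|\le r^{-\tau}$ and where $|f_1|>r^{-\tau}$, and subtract from each part its average. The $L^2$ norm of the second part is $O(r^j)$ for every $j$. Hence
\[
\inf_{c\in\mathbb C}\Big(r^{-n}\int_{\Sigma\cap B_r}|u-c|^2\Big)^{1/2}\le Cr^{\alpha-\tau}.
\]
By homogeneity, the left hand side is a positive multiple of $r^{\re\beta}$. This is a contradiction as $r\to0$.
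\end{proof}

\section{Relation with earlier results}\label{comp}

The boundary regularity for \eqref{pb} was first studied by Audrito, Felipe-Navarro and Ros-Oton \cite{AFR}. They use the reformulation of Abatangelo \cite{Ab}, in which the exterior values are eliminated. The kernel $\bar k$ above is the spherical version of that reformulation. Ma and Yang \cite{MY} proved Sobolev and nontangential $L^2$ estimates in Lipschitz domains, with nonhomogeneous Neumann data. These results cover all $s\in(0,1)$, but they do not give $C^{2s}$ regularity or an explicit optimal H\"older exponent.

The closest work is that of Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW}. They show that the optimal exponent in $C^{1,1}$ domains is determined by the complex zeros of a one-dimensional symbol, which contains the factor
\[
\frac{\sin(\pi(\beta-s))}{\sin(\pi s)}+\frac{\Gamma(2s-\beta)\Gamma(\beta+1)}{\Gamma(2s)} .
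\]
For $\beta=ts$ and $s\to0$, this factor tends to $t(3-t)/(2-t)$. So there is a zero at $(3+o(1))s$. The bound $\lambda<\frac32$ in Theorem~\ref{thL} therefore matches the smooth case to leading order. Their proof reduces to the half-line by a blow-up argument, which is not available at a corner.

The existence of oscillating solutions, with complex exponents, was discovered in \cite{DRVW}, and it motivated Section~\ref{sing}. Reducing the singularities at a vertex to a spectral problem on the sphere is classical for local equations, see \cite{KMR}. The new feature here is that, in a convex cone, a complex exponent can have real part close to $s$. For the Laplacian, exponents in $(0,1)$ are excluded by the theorem of Maz'ya \cite{Maz}.

Finally, the search for the best H\"older exponent in a class of equations goes back to Piccinini and Spagnolo \cite{PS}, and was taken up for nonlocal equations by Mosconi \cite{Mo}. In those works the ellipticity ratio is prescribed. In Theorems~\ref{thA} and~\ref{thB}, the coefficient $a(x,y)$ vanishes on $(\mathcal C\Omega)^2$, and nothing is assumed about this set.

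\end{document}
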